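\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\sw}[1]{{}_{(#1)}}
\newcommand{\can}{\mathit{can}}
\newcommand{\cocan}{\mathit{cocan}}

\begin{document}

\begin{center}
{\large\bf CANONICAL ENTWINING MAPS BY CANCELLATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the Brzezi\'nski--Hajac theorem that a
coalgebra-Galois extension carries a unique compatible entwining map. Each of
the four entwining axioms is obtained by cancelling the coaction from one of
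the four module and comodule axioms of the extension. Neither translation map
identities nor corings are needed. The same four computations prove the dual
theorem for algebra-Galois coextensions.
\end{abstract}

\section{Introduction}

Coalgebra-Galois extensions are non-commutative principal bundles whose
structure group is replaced by a coalgebra $C$. Since $C$ has no product, the
coaction on the total algebra $A$ cannot be required to be multiplicative.
The substitute for multiplicativity is an entwining map
$\psi:C\ot A\to A\ot C$, introduced in \cite{BM}. Brzezi\'nski and Hajac
\cite[Theorem~2.7]{BH} proved that the Galois condition alone produces such a
map, and that it is unique. Their proof expands $\psi$ in terms of the
translation map and uses three identities satisfied by the latter. The
simplest earlier proof known to us is that of \cite[Section~2]{Br} (see also
\cite{BH2}). It transports Sweedler's coring $A\ot_BA$ to $A\ot C$ and then
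applies Takeuchi's correspondence between corings and entwining structures.

Here we show that both tools can be dispensed with. We first prove the formula
which expresses the coaction on a product through $\psi$. Once this is known,
the entwining axioms are just the associativity, unitality, coassociativity and
counitality of $A$, with the coaction cancelled. The complete argument is the
proof of Theorem~\ref{main}, which relies on nothing but the definitions. We
then reuse it for the dual result \cite[Theorem~3.5]{BH}. The last section
drops the injectivity of the canonical map and compares our proof with the
coring one.

The two theorems and the formulae for $\psi$ are due to \cite{BH}. Cancellation
itself is a familiar device. It underlies the uniqueness argument in \cite{BH},
and verifying axioms through a universal property is standard for Hopf-Galois
objects \cite{Sch} and for codensity monads and their distributive laws
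\cite{Du}, \cite[Section~6]{PR}. Our contribution is the observation that this
one device also yields all the axioms of the canonical entwining, for
extensions and coextensions alike.

\medskip
{\em Notation.} We work over a field $k$, with unital associative algebras and
counital coassociative coalgebras. The name of a space also stands for its
identity map. Coproducts and right coactions are written as
$\Delta(c)=c\sw1\ot c\sw2$ and $\Delta_V(v)=v\sw0\ot v\sw1$, and counits as
$\eps$. For a linear map $\psi:C\ot A\to A\ot C$ we write
$\psi(c\ot a)=a_\alpha\ot c^\alpha$, with $\beta$ marking a second application
of $\psi$. All these expressions are implicitly summed. If $v$ lies in a right
$A$-module and $y$ in a vector space, then $v(a\ot y)$ means $va\ot y$.

\section{\boldmath $C$-Galois extensions}

We begin with the two notions that the theorem relates. No compatibility
between product and coaction is assumed in the first one, and $C$ need not
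contain a group-like element.

\begin{definition}[\cite{BH}]
Let $C$ be a coalgebra, and let $A$ be an algebra and a right $C$-comodule.
Consider the subalgebra
$B:=\{b\in A\mid \Delta_A(bx)=b\Delta_A(x)\text{ for all }x\in A\}$.
One calls $A$ a {\em $C$-Galois extension} of $B$ if the left $A$-linear map
\[
\can:A\ot_BA\longrightarrow A\ot C,\qquad y\ot_Bx\longmapsto y\Delta_A(x),
\]
is bijective.
\end{definition}

\begin{definition}[\cite{BM}]
A linear map $\psi:C\ot A\to A\ot C$ is an {\em entwining map} if, for all
$a,a'\in A$ and $c\in C$,
\begin{align}
(aa')_\alpha\ot c^\alpha&=a_\alpha a'_\beta\ot c^{\alpha\beta},\label{e1}\\
1_\alpha\ot c^\alpha&=1\ot c,\label{e2}\\
a_\alpha\ot\Delta(c^\alpha)&=a_{\alpha\beta}\ot c\sw1^\beta\ot c\sw2^\alpha,
\label{e3}\\
a_\alpha\,\eps(c^\alpha)&=a\,\eps(c).\label{e4}
\end{align}
\end{definition}

For an entwining map $\psi$, the category $\mathcal M_A^C(\psi)$ consists of
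the right $A$-modules and right $C$-comodules $V$ such that
\begin{equation}\label{comp}
\Delta_V(xa)=x\sw0\,\psi(x\sw1\ot a)=x\sw0a_\alpha\ot x\sw1^\alpha
\qquad(x\in V,\ a\in A).
\end{equation}
Note that this equation makes sense for an arbitrary linear map $\psi$.

\begin{theorem}[{\cite[Theorem~2.7]{BH}}]\label{main}
For every $C$-Galois extension $A$ of $B$ there is exactly one entwining map
$\psi:C\ot A\to A\ot C$ such that $A$, with its product and its coaction,
belongs to $\mathcal M_A^C(\psi)$.
\end{theorem}

\begin{proof}
Put $\psi(c\ot a):=\can\bigl(\can^{-1}(1\ot c)\,a\bigr)$, where $a$ multiplies
the second factor of $A\ot_BA$. Since $\can$ and its inverse are left
$A$-linear, and $\Delta_A(x)=\can(1\ot_Bx)$,
\[
x\sw0\,\psi(x\sw1\ot a)=\can\bigl(\can^{-1}(\Delta_A(x))\,a\bigr)
=\can(1\ot_Bxa)=\Delta_A(xa).
\]
Thus \eqref{comp} holds for $V=A$.

As $\can$ is onto, the elements $\Delta_A(x)$ generate $A\ot C$ as a left
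$A$-module. Hence, for any vector space $Y$ and linear maps $f,g:C\to A\ot Y$,
\begin{equation}\label{cancel}
x\sw0f(x\sw1)=x\sw0g(x\sw1)\ \text{ for all }x
\quad\Longrightarrow\quad f=g,
\end{equation}
because the left $A$-linear extensions of $f$ and $g$ to $A\ot C$ agree on
generators. In particular, \eqref{comp} determines $\psi(-\ot a)$ for every
$a$, so $\psi$ is unique.

Finally, \eqref{comp} and the module and comodule axioms give
\begin{align*}
x\sw0(aa')_\alpha\ot x\sw1^\alpha
 &=\Delta_A((xa)a')
  =(xa)\sw0a'_\beta\ot(xa)\sw1^\beta
  =x\sw0a_\alpha a'_\beta\ot x\sw1^{\alpha\beta},\\
x\sw0 1_\alpha\ot x\sw1^\alpha
 &=\Delta_A(x1)=x\sw0\ot x\sw1,\\
x\sw0a_\alpha\ot\Delta(x\sw1^\alpha)
 &=(\Delta_A\ot C)\Delta_A(xa)
  =\Delta_A(x\sw0a_\alpha)\ot x\sw1^\alpha
  =x\sw0a_{\alpha\beta}\ot x\sw1^\beta\ot x\sw2^\alpha,\\
x\sw0a_\alpha\,\eps(x\sw1^\alpha)
 &=(A\ot\eps)\Delta_A(xa)=xa=x\sw0a\,\eps(x\sw1).
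\end{align*}
The two ends of each line are $x\sw0f(x\sw1)$ and $x\sw0g(x\sw1)$, where $f(c)$
and $g(c)$ are the two sides of \eqref{e1}, \eqref{e2}, \eqref{e3} and
\eqref{e4}, respectively. By \eqref{cancel}, all four axioms hold.
\end{proof}

\section{\boldmath $A$-Galois coextensions}

In \cite{BH} the dual theorem is proved by a second, longer calculation. We do
not have to dualise the four computations above, because they never use that
$x$ is an element of an algebra. Call a right $A$-module and right $C$-comodule
$V$ {\em cancellative} if \eqref{cancel} holds, for all $Y$, $f$ and $g$, with
$x$ ranging over $V$.

\begin{lemma}\label{lem}
If $V$ is cancellative, then at most one linear map $\psi:C\ot A\to A\ot C$
satisfies \eqref{comp}, and such a map is an entwining map.
\end{lemma}

\begin{proof}
Uniqueness is \eqref{cancel} with $Y=C$. For the axioms, read the last paragraph
of the proof of Theorem~\ref{main} with $x\in V$, replacing $\Delta_A$ by
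$\Delta_V$ and $A\ot\eps$ by $V\ot\eps$.
\end{proof}

Now let $C$ be a coalgebra and a right $A$-module. Let $I\subseteq C$ be spanned
by the elements
\[
(ca)\sw1\,\xi\bigl((ca)\sw2\bigr)-c\sw1\,\xi(c\sw2a)
\qquad(c\in C,\ a\in A,\ \xi\in\mathrm{Hom}(C,k)),
\]
and let $\pi:C\to B:=C/I$ be the quotient map. The cotensor product
$C\Box_BC$ is the kernel of
\[
\ell:C\ot C\longrightarrow C\ot B\ot C,\qquad
c\ot d\longmapsto c\sw1\ot\pi(c\sw2)\ot d-c\ot\pi(d\sw1)\ot d\sw2 .
\]
(The space $I$ is a coideal \cite[Lemma~3.2]{BH}, but we shall not use this.)

\begin{definition}[\cite{BH}]
One calls $C$ an {\em $A$-Galois coextension} of $B$ if the map
$\cocan:c\ot a\mapsto c\sw1\ot c\sw2a$ is a bijection from $C\ot A$ onto
$C\Box_BC$.
\end{definition}

\begin{theorem}[{\cite[Theorem~3.5]{BH}}]\label{dual}
For every $A$-Galois coextension $C$ of $B$ there is exactly one entwining map
$\psi:C\ot A\to A\ot C$ such that $C$, with its action and its coproduct,
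belongs to $\mathcal M_A^C(\psi)$.
\end{theorem}

\begin{proof}
Since $\cocan$ is injective, we can choose a linear map $\sigma:C\ot C\to A$
with $\sigma(c\sw1\ot c\sw2a)=\eps(c)a$. Every linear $f:C\to A\ot Y$ then
satisfies
\[
f(c)=(\sigma\ot Y)\bigl(c\sw1\ot c\sw2f(c\sw3)\bigr),
\]
so $f$ is determined by the map $c\mapsto c\sw1f(c\sw2)$. Thus $C$ is
cancellative. By Lemma~\ref{lem}, it suffices to check \eqref{comp} for $V=C$
and
\[
\psi(c\ot a):=\sigma\bigl(c\sw1\ot(c\sw2a)\sw1\bigr)\ot(c\sw2a)\sw2 .
\]
The two linear maps $c\ot d\mapsto c\sw1\sigma(c\sw2\ot d)$ and
$c\ot d\mapsto\eps(c)d$ both send $c\sw1\ot c\sw2a$ to $ca$, so they agree on
$C\Box_BC$. Moreover, $\ell$ is colinear for the coproduct on the last factor,
so its kernel is a subcomodule. Therefore
\[
c\sw1\ot(c\sw2a)\sw1\ot(c\sw2a)\sw2\in(C\Box_BC)\ot C.
\]
Applying the two maps to the first two factors of this element, we obtain
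$c\sw1\psi(c\sw2\ot a)=\Delta(ca)$, which is \eqref{comp}.
\end{proof}

\section{Canonical entwining structures}

In the proof of Theorem~\ref{main}, the injectivity of $\can$ serves only to
define $\psi$. It can be weakened to a condition that is also necessary.

\begin{prop}
Let $A$ be an algebra and a right $C$-comodule, and assume that the map
$\overline{\can}:A\ot A\to A\ot C$, $y\ot x\mapsto y\Delta_A(x)$, is onto. Then
the following are equivalent:
\begin{enumerate}
\item[\rm(1)] There is an entwining map $\psi$ with $A\in\mathcal M_A^C(\psi)$.
\item[\rm(2)] The kernel of $\overline{\can}$ is stable under right
multiplication by $A$ in the second factor.
\end{enumerate}
If they hold, $\psi$ is unique.
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2). By \eqref{comp}, for $z\in A\ot A$ the element
$\overline{\can}(za)$ is the image of $\overline{\can}(z)$ under the linear map
$y\ot c\mapsto y\psi(c\ot a)$. So it vanishes when $\overline{\can}(z)$ does.

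(2)$\Rightarrow$(1). The bimodule structure of $A\ot A$ descends to $A\ot C$,
and $\Delta_A(x)a=\Delta_A(xa)$. Hence $\psi(c\ot a):=(1\ot c)a$ satisfies
\eqref{comp} for $V=A$. Surjectivity makes $A$ cancellative, as in the proof of
Theorem~\ref{main}, and Lemma~\ref{lem} gives both (1) and uniqueness.
\end{proof}

\begin{remark}
Written out in full, the proof of Theorem~\ref{main} along the lines of
\cite{Br} has four steps:
\begin{enumerate}
\item[(a)] Make $A\ot_BA$ an $A$-coring and transport this structure to
$A\ot C$.
\item[(b)] Identify $(A\ot C)\ot_A(A\ot C)$ with $A\ot C\ot C$, and compute that
the transported coproduct and counit are $A\ot\Delta$ and $A\ot\eps$.
\item[(c)] Convert the right module axioms, and the right $A$-linearity of these
two maps, into \eqref{e1}--\eqref{e4}. This is one half of Takeuchi's
correspondence \cite[Proposition~2.2]{Br}.
\item[(d)] Verify \eqref{comp} and the uniqueness of $\psi$, which are part of
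the statement.
\end{enumerate}
The first two paragraphs of our proof are the definition of $\psi$ and step (d).
Taking this step first lets four one-line computations replace all of (a)--(c).
No auxiliary structure is built, and no tensor product over $A$ occurs. Nor is
it used that $k$ is a field, so the proof of Theorem~\ref{main} is valid over
any commutative ring.
\end{remark}

\begin{remark}
Cancellation is also available when there is no coring structure to transport
along the canonical map. Let $A=k[t]$, let $C$ be the group coalgebra of the
two-element group $\{e,\gamma\}$, and put $\Delta_A(t^n)=t^n\ot\gamma^n$. The
canonical map is not onto, since the $\gamma$-component of $y\Delta_A(x)$ is
always divisible by $t$. Nevertheless $A$ is cancellative: taking $x=1$ and
$x=t$ in \eqref{cancel} gives $f(e)=g(e)$ and $tf(\gamma)=tg(\gamma)$, whence
$f=g$. So Lemma~\ref{lem} applies to the map
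$\psi(\gamma^i\ot t^n)=t^n\ot\gamma^{i+n}$, which satisfies \eqref{comp}.
\end{remark}

\end{document}
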